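\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\CR}{{\rm CR}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\Ind}{{\rm Ind}}

\begin{document}

\title{Continua as minimal sets of homeomorphisms of closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a continuum $X$ is a minimal set of an orientation preserving
homeomorphism $f$ of a closed oriented surface, or more generally that $X$ is
invariant and $f\vert_X$ is chain recurrent without periodic points. If $X$ has
genus $g\geq1$, then every periodic side of $X$ has rational Carath\'eodory
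rotation number, and the numbers $2n_i$ of periodic prime ends of these sides
satisfy $\sum(n_i-1)=2g-2$. If $X$ is minimal, $g\geq2$ and the complement of $X$
consists of discs, then an iterate of $f$ is isotopic to the identity. This
answers a question of Passeggi and Xavier.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed connected oriented surface, $f$ an orientation
preserving homeomorphism of $\Sigma$, and $X$ an invariant {\em continuum}, that
is, a compact connected set with more than one point. Matsumoto and Nakayama
\cite{MN} proved that if $\Sigma=S^2$ and $X$ is minimal, then exactly two
components of $S^2\setminus X$ are periodic. Both are invariant, and they have
the same irrational Carath\'eodory rotation number. Koropecki and Passeggi
\cite{KP} obtained the two invariant components for any invariant continuum in
$S^2$ which has no fixed point and lies in the chain recurrent set $\CR(f)$.

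Other surfaces carry examples of a different kind. The suspension of a Denjoy
homeomorphism gives a minimal continuum in $T^2$ whose complement is an invariant
disc of rotation number $0$ (\cite{MN}, Sect.\ 3), and orientable geodesic
laminations give examples in higher genus. Minimal sets were classified by the
topology of their complements in \cite{JKP} for the torus and by Passeggi and
Xavier \cite{PX} for higher genus. In particular, if $\Sigma$ has genus at least
two and the complement of a minimal set consists of discs, then some disc is
periodic, and every periodic disc is unbounded in the universal covering.
When $f$ is nonwandering on all of $\Sigma$, such examples do not occur
(Koropecki \cite{K1}; see also \cite{KLN}). One is led to ask what replaces the
theorem of \cite{MN} for an arbitrary homeomorphism of an arbitrary closed surface.

A component of $\Sigma\setminus X$ is called a {\em domain}, and a topological
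end of a domain a {\em side} of $X$. We say that $X$ is {\em filling} if every
domain is an open disc. Then sides and domains are the same thing, and this is
always the case in $S^2$. In general, by capping off each side with a disc, one
obtains a closed surface $\Sigma_X$ in which $X$ is filling, and a homeomorphism
$f_X$ of $\Sigma_X$ equal to $f$ near $X$. The genus of $\Sigma_X$ is called the
{\em genus of} $X$. The {\em rotation number} of a periodic side $U$ is the
Carath\'eodory rotation number of its first return map. If it is rational and $X$
has no periodic point, then $U$ has a finite, even and nonzero number of periodic
prime ends, which we denote by $2n(U)$.

\begin{theorem} \label{main}
Let $X$ be an invariant continuum of genus $g$ such that $f\vert_X$ is chain
recurrent and has no periodic point, for instance a minimal continuum.

{\rm (1)} If $g=0$, there are exactly two periodic sides. They are invariant and
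have the same irrational rotation number.

{\rm (2)} If $g\geq1$, every periodic side has rational rotation number, and
$$
\sum_{U\ {\rm periodic}}(n(U)-1)=2g-2.
$$
\end{theorem}

In (1) the two circles of prime ends are oriented in the same direction around
the annulus between them. This part is a combination of known results
(\cite{KP}, \cite{M}, \cite{K2}), and the new part is (2). It shows that a single
irrational side forces $X$ to have a planar neighbourhood, and that at most
$2g-2$ sides, of all periods together, have $n(U)\geq2$. The formula is the only
restriction on the numbers $n(U)\geq2$ (Example \ref{ex1}).

Passeggi and Xavier showed that a homeomorphism with a filling minimal set has no
pseudo-Anosov piece in its Thurston normal form. They asked whether it can be
reducible without being periodic, and expected that it cannot
(\cite{PX}, Sect.\ 1). We confirm this.

\begin{theorem} \label{order}
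Let $X$ be a minimal continuum of genus $g\geq2$. Then the mapping class of $f_X$
has finite order. The order is the least common multiple of the periods of the
periodic prime ends of the sides with $n(U)\geq2$. In particular this multiple is
at most $4g+2$.
\end{theorem}

For homeomorphisms isotopic to the identity it is enough to exclude fixed points.
This gives the counterpart in positive genus of the theorem of \cite{KP}, under
the same dynamical hypotheses.

\begin{theorem} \label{fixed}
Assume that $\Sigma$ has genus $g\geq1$ and that $f$ acts trivially on
$H_1(\Sigma;\Z)$. Let $X\subset\CR(f)$ be a filling invariant continuum without
fixed points. Then every invariant domain has rotation number $0$, and
$\sum(n(U)-1)=2g-2$, where $U$ runs over the invariant domains and $2n(U)$ is the
number of fixed prime ends of $U$.
\end{theorem}

The Lefschetz formula alone does not give these results, since domains of
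positive and negative index might cancel. Our strategy is to bound the total
negative index separately. The intersection form gives a bound with an error
term, and the error becomes negligible in suitable finite coverings.
The idea of closing up invariant rays and comparing intersection numbers comes
from the study of homoclinic points of area preserving diffeomorphisms, see
Oliveira \cite{O} and Le Calvez and Sambarino \cite{LS}. Finite coverings and the
threshold $2g-2$ also appear in \cite{LS}. The capping construction and the use
of Lefschetz numbers of iterates follow \cite{K1}.

Section 2 collects what we need about prime ends and attaches a star of invariant
rays to each domain of rotation number $0$. In Section 3 we deduce from \cite{KP}
that these rays are unbounded in the universal covering. Sections 4 and 5
establish the bound on the index. Theorems \ref{main} and \ref{fixed} are proved
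in Section 6, and Theorem \ref{order} in Section 7. Section 8 contains examples.

\section{Sides and prime ends}

\begin{lemma} \label{dual}
Let $X$ be a nonempty compact subset of $\Sigma$. If all the components of
$\Sigma\setminus X$ are open discs, then $X$ is connected. If $X$ is connected,
then each component is homeomorphic to the interior of a compact surface, and all
but finitely many are discs.
\end{lemma}

{\bf Proof}. By duality $H_1(\Sigma\setminus X)\cong\check H^1(\Sigma,X)$, and
there is an exact sequence
$$
H^0(\Sigma)\to\check H^0(X)\to\check H^1(\Sigma,X)\to H^1(\Sigma).
$$
The first assertion follows at once. If $X$ is connected, the last map is
injective. So $H_1(\Sigma\setminus X)$ has finite rank, which gives the second.
\qed

\bigskip
Let $X$ be an invariant continuum. In each domain which is not a disc choose a
compact core, whose complement in the domain consists of one open annulus for each
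end. Two cores of a domain differ by a compactly supported isotopy. Hence after
changing $f$ in a compact subset of $\Sigma\setminus X$, we may assume that $f$
permutes the cores. Remove the interiors of the cores, glue a disc to each
boundary circle, and extend $f$ by coning. This defines $\Sigma_X$ and $f_X$. The
domains of $X$ in $\Sigma_X$ are discs, and correspond to the sides of $X$ in
$\Sigma$. The genus and the dynamics of prime ends do not depend on the choices.
If $X$ is filling, then $(\Sigma_X,f_X)=(\Sigma,f)$.

The hypotheses of Theorems \ref{main} and \ref{order} pass to $f_X$.
{\em We therefore assume from now on that $X$ is filling}, and denote by $g$ the
genus of $\Sigma$.

For an invariant domain $U$, let $\hat U=U\cup\PP(U)$ be its Carath\'eodory
compactification. A Riemann mapping identifies it with the closed unit disc, and
$f\vert_U$ extends to a homeomorphism $\hat f$ of $\hat U$. The rotation number of
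$U$ is that of $\hat f$ on the circle of prime ends $\PP(U)$. We use the
Cartwright-Littlewood theorem \cite{CL} in the following form, proved for surfaces
of any genus in \cite{MN}, Sect.\ 3.

\begin{theorem} \label{cl}
Assume that $f$ has no fixed point in $X$, and let $U$ be an invariant domain of
rotation number $0$. Then $\hat f$ has a finite even number $2n(U)\geq2$ of fixed
points in $\PP(U)$. They are alternately attractors and repellors of the
homeomorphism $\hat f$ of $\hat U$.
\end{theorem}

If $X$ has no fixed point, then ${\rm Fix}(f)$ meets only finitely many domains,
each in a compact set, and these domains are invariant. Denoting by $\Ind(f,U)$
the fixed point index of $f$ in $U$, we have the Lefschetz formula
\begin{equation} \label{lef}
\sum_{U\ {\rm invariant}}\Ind(f,U)=2-{\rm tr}\,f_*,
\end{equation}
where $f_*$ is the action on $H_1(\Sigma;\Q)$. The indices are known
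(\cite{MN}, Sect.\ 4).

\begin{lemma} \label{index}
Assume that $f$ has no fixed point in $X$. Then $\Ind(f,U)=1-n(U)$ if the
invariant domain $U$ has rotation number $0$, and $\Ind(f,U)=1$ otherwise.
\end{lemma}

{\bf Proof}. The double of $\hat f$ is an orientation preserving homeomorphism of
a sphere. Its fixed points on the equator are sinks and sources, and have index
$1$. If there are $2n\geq0$ of them, then $2\,\Ind(f,U)+2n=2$.
\qed

\bigskip
Suppose that $X$ has no periodic point, and let $U$ be a periodic domain of
rational rotation number. Theorem \ref{cl}, applied to an iterate, shows that $U$
has $2n(U)$ periodic prime ends, half of them attracting. If $n(U)=1$, any iterate
of $f$ which preserves $U$ fixes the unique attracting one. Thus
\begin{equation} \label{strip}
\Ind(f^k,U)=0\quad\text{whenever } n(U)=1,\ k\geq1 \text{ and } f^kU=U.
\end{equation}

A {\em ray} in an invariant open disc $U$ is a proper embedding
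$\gamma:[0,\infty)\to U$. Call it {\em outgoing} if $f\gamma(t)=\gamma(t+1)$ for
$t\geq1$, and {\em incoming} if it is outgoing for $f^{-1}$. In both cases the
{\em limit set}
$$
\omega(\gamma)=\bigcap_{t\geq0}\overline{\gamma[t,\infty)}
$$
is a nonempty compact invariant subset of the frontier $\Fr(U)$. A {\em star of
order} $n$ in $U$ consists of $2n$ rays which issue from one point, the
{\em centre}, are otherwise disjoint, and are alternately outgoing and incoming in
their cyclic order at the centre. After reparametrization, a star for $f$ is a
star for any positive iterate of $f$.

\begin{lemma} \label{star}
In the situation of Theorem \ref{cl}, $U$ contains a star of order $n(U)$.
\end{lemma}

{\bf Proof}. Let $\xi$ be an attracting fixed prime end. It has a basis of
neighbourhoods in $\hat U$ consisting of closed half discs $D$, each cut off by a
cross cut $c$ with well defined end points, such that the diameter of $c$ in
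$\Sigma$ tends to $0$ (\cite{MN}, Sect.\ 2). Since $X$ has no fixed point, the
closures of $c$ and $fc$ are disjoint for small $D$, in $\Sigma$ and hence in
$\hat U$. As $\xi$ is an attractor, we get $\hat fD\subset D$ and
$\bigcap_{k\geq0}\hat f^kD=\{\xi\}$. Join a point $z_\xi\in c$ to $fz_\xi$ by an
arc whose interior lies in the open region between $c$ and $fc$. The forward
iterates of this arc form a ray in $D\cap U$ converging to $\xi$.

Do the same for the repelling prime ends, using $f^{-1}$, and choose the $2n(U)$
half discs mutually disjoint. The closure of their complement is a disc, on whose
boundary the points $z_\xi$ have the same cyclic order as the prime ends $\xi$.
Join them to an interior point by radial arcs.
\qed

\section{The Koropecki-Passeggi theorem}

We quote Theorems A and D of \cite{KP}. In both, $F$ is an orientation preserving
homeomorphism of $S^2$. A compact set $A$ is an {\em attractor} if it has an open
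neighbourhood $W$ such that $F\overline W\subset W$ and
$A=\bigcap_{k\geq0}F^k\overline W$.

\begin{theorem} \label{kpa}
Let $\Gamma:\R\to S^2$ be continuous and injective, with
$F\Gamma(t)=\Gamma(t+1)$. Assume that its forward limit set $\omega(\Gamma)$
contains no fixed point. Then $\Gamma$ lies in a component $\Omega$ of
$S^2\setminus\omega(\Gamma)$, the set $S^2\setminus\Omega$ is an attractor, and
the invariant disc $\Omega$ has nonzero rotation number.
\end{theorem}

\begin{theorem} \label{kpd}
The complement of an invariant continuum in $\CR(F)$ without fixed points has
exactly two invariant components, and each has fixed point index $1$.
\end{theorem}

In the rest of this section we assume that $g\geq1$, that $X\subset\CR(f)$ and
that $X$ has no fixed point. Recall that $\CR(f^k)=\CR(f)$ for $k\neq0$. Let
$\pi:\tilde\Sigma\to\Sigma$ be the universal covering, put
$\tilde X=\pi^{-1}(X)$, and identify $\tilde\Sigma\cup\{\infty\}$ with $S^2$. A
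subset of $\tilde\Sigma$ is {\em bounded} if it is relatively compact.

\begin{lemma} \label{trap}
Let $F$ be a lift of $f$ or of $f^{-1}$, and let $W\subset\tilde\Sigma$ be a
bounded open set with $F\overline W\subset W$. Then
$\overline W\cap\tilde X=\emptyset$.
\end{lemma}

{\bf Proof}. First suppose that a point $x\in X$ has a lift in
$\overline W\setminus W$. Let $j$ be the number of lifts of $x$ in $\overline W$.
Let $C$ be the set of points of $\Sigma$ with at least $j$ lifts in $\overline W$,
and $O$ the set of points with at least $j$ lifts in $W$. Then $C$ is compact, $O$
is open, $fC\subset O\subset C$ and $x\in C\setminus O$. If $\epsilon$ is smaller
than the distance from $fC$ to $\Sigma\setminus O$, an $\epsilon$-chain starting
at $x$ stays in $O$ from its first step on. This contradicts $x\in\CR(f)$.

Therefore $\overline W\cap\tilde X=W\cap\tilde X$ is open and closed in
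$\tilde X\cup\{\infty\}$, and does not contain $\infty$. The complement of
$\tilde X\cup\{\infty\}$ in $S^2$ consists of the lifts of the domains, which are
discs. So $\tilde X\cup\{\infty\}$ is connected by Lemma \ref{dual}, and the lemma
follows.
\qed

\begin{lemma} \label{unbounded}
Let $\gamma$ be an outgoing or incoming ray in an invariant domain $U$ of rotation
number $0$. Then the lifts of $\gamma$ to $\tilde\Sigma$ are unbounded.
\end{lemma}

{\bf Proof}. We may assume that $\gamma$ is outgoing. Suppose that a lift
$\tilde\gamma$ is bounded. Let $\tilde U$ be the lift of $U$ containing it and $F$
the lift of $f$ preserving $\tilde U$, extended to $S^2$ by $F\infty=\infty$.
Define $\Gamma(t)=F^{-k}\tilde\gamma(t+k)$, where $k$ is any integer with
$t+k\geq1$. Then $\omega(\Gamma)$ is a compact subset of $\tilde X$ and has no
fixed point, so Theorem \ref{kpa} applies. Let $W$ be a neighbourhood of the
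attractor $A=S^2\setminus\Omega$ as in the definition.

If $\infty\notin A$, then the fixed point $\infty$ is not in $\overline W$. Thus
$W$ is bounded and contains $\omega(\Gamma)\subset\tilde X$, contrary to Lemma
\ref{trap}.

If $\infty\in A$, then $W'=S^2\setminus\overline W$ is bounded and
$F^{-1}\overline{W'}\subset W'$. Lemma \ref{trap} gives
$\tilde X\subset\overline W$, and by invariance $\tilde X\subset A$. So $\Omega$
is a bounded connected open set disjoint from $\tilde X$, with frontier in
$\tilde X$, which contains $\Gamma$. That is, $\Omega=\tilde U$. Now
$\pi:\tilde U\to U$ is a conformal equivalence conjugating $F$ to $f$. Hence
$\Omega$ has rotation number $0$, contrary to Theorem \ref{kpa}.
\qed

\section{Intersection numbers}

In this section $f$ is any orientation preserving homeomorphism of a closed
oriented surface $\Sigma$ of genus $g$, and no continuum is involved.

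\begin{lemma} \label{count}
Let $U_1,\dots,U_s$ $(s\geq1)$ be mutually disjoint invariant open discs, with a
star of order $n_i$ in $U_i$, and put $r=\sum(n_i-1)$. Let $E$ be a finite set of
non-fixed points which meets the limit set of every ray of these stars. Then
$$
r\leq 2g-2+2\,\#E.
$$
If $E$ consists of one nonperiodic point, then moreover
$$
{\rm rank}(f_*-{\rm id})\leq2(2g-r).
$$
\end{lemma}

{\bf Proof}. Since the limit sets are invariant, we may discard points of $E$ and
assume that each point lies in some limit set and that no two lie on the same
orbit. Then $E\cap fE=\emptyset$, and $E$ is disjoint from the invariant set
$\bigcup U_i$. Put $e=\#E$. Let $B$ be the union of $e$ disjoint closed discs
centred at the points of $E$. Take them so small that $B\cap fB=\emptyset$ and
that $f^{-1}B$, $B$ and $fB$ miss $\gamma[0,2]$ for every ray $\gamma$.

Each ray meets each of these three sets. Let $t_\gamma$ be the first time at which
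$\gamma$ meets $B$. If $\gamma$ is outgoing, the relation
$f\gamma(t)=\gamma(t+1)$ shows that it first meets $f^{-1}B$ at time $t_\gamma-1$
and $fB$ at time $t_\gamma+1$. If $\gamma$ is incoming, it first meets $fB$ at
time $t_\gamma-1$ and $f^{-1}B$ at time $t_\gamma+1$. Define
$$
G^+=B\cup\bigcup_{\gamma\ {\rm outgoing}}\gamma[0,t_\gamma],\qquad
G^-=fB\cup\bigcup_{\gamma\ {\rm incoming}}\gamma[0,t_\gamma-1].
$$
The outgoing arcs stop before reaching $fB$, and the incoming arcs before reaching
$B$. Hence $G^+$ and $G^-$ {\em meet only at the centres of the stars}.

Let $V^+$ (resp.\ $V^-$) be the space of formal rational combinations of outgoing
(resp.\ incoming) rays whose coefficients add up to $0$ on each star. Both spaces
have dimension $r$. Near a centre such a combination is a chain without boundary,
so the local intersection numbers at the centres add up to a pairing
$\langle\ ,\ \rangle:V^+\times V^-\to\Q$. This pairing is nondegenerate. Indeed,
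let $u_1,v_1,\dots,u_n,v_n$ be the rays of one star in cyclic order, with $u_j$
outgoing. Near the centre $u_j\cup u_{j+1}$ separates $v_j$ from the other
incoming rays, so that
$$
\langle u_{j+1}-u_j,\ v_k-v_n\rangle=\pm\delta_{jk}\qquad(1\leq j,k\leq n-1).
$$

For $a=\sum a_\gamma\gamma\in V^+$, the chain $\sum a_\gamma\,\gamma[0,t_\gamma]$
has its boundary in $B$. Let $Z^+$ be the subspace of those $a$ for which this
boundary has total coefficient $0$ in each component of $B$. These are $e$ linear
conditions whose sum vanishes on $V^+$, so $Z^+$ has codimension at most $e-1$.
For $a\in Z^+$ we close the chain inside $B$ and obtain a cycle in $G^+$. Its
class $[a]\in H_1(\Sigma;\Q)$ is well defined and linear in $a$. In the same way
we get a subspace $Z^-\subset V^-$ of codimension at most $e-1$, and classes $[b]$
for $b\in Z^-$, represented in $G^-$. Since the cycles meet only at the centres,
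$$
[a]\cdot[b]=\langle a,b\rangle.
$$
On $Z^+\times Z^-$ the right hand side has rank at least $r-2(e-1)$, and the left
hand side has rank at most $2g$. This proves the first inequality.

Now let $E$ be one nonperiodic point. Then $Z^\pm=V^\pm$, and we may also assume
$f^{-1}B\cap fB=\emptyset$. For $a\in V^+$, close the chain
$\sum a_\gamma\,\gamma[0,t_\gamma-1]$ inside $f^{-1}B$, and call the resulting
class $[a]_0$. This cycle too meets $G^-$ only at the centres, so
$[a]_0\cdot[b]=\langle a,b\rangle$. The image by $f$ of
$\sum a_\gamma\,\gamma[0,t_\gamma-1]$ and the chain
$\sum a_\gamma\,\gamma[0,t_\gamma]$ have the same boundary, and both lie in the
union of the discs $U_i$. Therefore $f_*[a]_0=[a]$, and
$$
\bigl((f_*-{\rm id})[a]_0\bigr)\cdot[b]=0\qquad(a\in V^+,\ b\in V^-).
$$
By nondegeneracy, the classes $[a]_0$ and the classes $[b]$ each form a subspace
of dimension $r$. Thus $f_*-{\rm id}$ maps a subspace of codimension $2g-r$ into a
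subspace of dimension $2g-r$. The second inequality follows.
\qed

\section{Finite coverings}

Our aim is to remove the term $2\,\#E$ from Lemma \ref{count}. In a covering of
degree $d$ both $r$ and $2g-2$ are multiplied by $d$, so we need coverings in
which $\#E$ can be taken small compared with $d$. We assume $g\geq1$ throughout.
A finite covering is {\em characteristic} if it is defined by a characteristic
subgroup of $\pi_1(\Sigma)$. Such a covering is regular, and $f$ lifts to it.

\begin{lemma} \label{cover}
For any prime $\ell$ and integer $K\geq2$, there is a characteristic covering
$p:\Sigma'\to\Sigma$, of degree a power of $\ell$, with the following property.
Let $\alpha$ be any simple compact arc and $B$ any closed disc in $\Sigma$. If a
lift of $\alpha$ to $\tilde\Sigma$ meets at least $K$ components of $\pi^{-1}(B)$,
then every lift of $\alpha$ to $\Sigma'$ meets at least $K$ components of
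$p^{-1}(B)$.
\end{lemma}

{\bf Proof}. By a {\em bouquet} we mean a finite nonempty family of simple loops
with a common base point and otherwise disjoint, whose classes in the fundamental
group are nontrivial and distinct up to inversion. A complementary disc of a
bouquet has at least three edges on its boundary, counted with multiplicity. So
for a bouquet of $k$ loops we have $2-2g\leq1-k+2k/3$, that is, $k\leq6g-3$.
Consequently there are only finitely many bouquets up to homeomorphism of
$\Sigma$. Let $S_1,\dots,S_q\subset\pi_1(\Sigma)$ be the sets of classes, together
with their inverses, of a system of representatives.

The group $\pi_1(\Sigma)$ is residually free (\cite{B}), and hence residually a
finite $\ell$-group. So there is a normal subgroup $N$ of $\ell$-power index
containing no nontrivial element which is a product of at most $K$ elements of one
$S_i$. Intersecting $N$ with its finitely many images under automorphisms, we make
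it characteristic, still of $\ell$-power index. It then has the same property for
every bouquet. Let $\Sigma'$ be the covering defined by $N$.

Given $\alpha$ and $B$, collapse $B$ to a point. The quotient is homeomorphic to
$\Sigma$, and the quotient map is an isomorphism on fundamental groups. The
components of $\alpha\setminus B$ with both ends on $B$ become simple loops,
disjoint except at the base point. Their nontrivial classes and the inverses of
these form the set $S$ of a bouquet.

Label the components of $\pi^{-1}(B)$ by the elements of $\pi_1(\Sigma)$. If a
lift of $\alpha$ passes from the component $w$ directly to a different component
$w'$, then $w^{-1}w'\in S$. So if $w_1,\dots,w_K$ are the first $K$ distinct
components which it meets, each $w_i^{-1}w_j$ with $i\neq j$ is a nontrivial
product of fewer than $K$ elements of $S$, and does not belong to $N$. These $K$
components therefore have distinct images in $\Sigma'$. This proves the assertion
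for one lift of $\alpha$ to $\Sigma'$, and by regularity for all.
\qed

\begin{lemma} \label{hit}
Let $\gamma:[0,\infty)\to\Sigma$ be continuous and injective, with unbounded lifts
to $\tilde\Sigma$. Then there is a point $x_\gamma\in\omega(\gamma)$ with the
following property. For any $\ell$ and $K$, if $d$ is the degree of the covering
$p$ of Lemma \ref{cover}, then some subset of $p^{-1}(x_\gamma)$ with at most
$d(1+\log K)/K$ points meets the limit set of every lift of $\gamma$ to $\Sigma'$.
\end{lemma}

{\bf Proof}. Let $\tilde\gamma$ be a lift to $\tilde\Sigma$. Choose
$t_j\to\infty$ such that $\tilde\gamma(t_j)\to\infty$ and $\gamma(t_j)$ converges,
and let $x_\gamma$ be the limit.

We claim that for each lift $\gamma'$ to $\Sigma'$, the set $\omega(\gamma')$
contains at least $K$ points of $p^{-1}(x_\gamma)$. Choose $T$ large and a small
closed disc $B$ centred at $x_\gamma$, so that $\gamma'[T,\infty)$ misses those
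components of $p^{-1}(B)$ whose centres are not in $\omega(\gamma')$. The tail
$\tilde\gamma[T,\infty)$ meets infinitely many components of $\pi^{-1}(B)$.
Applying Lemma \ref{cover} to $\gamma[T,T']$ with $T'$ large, we get the claim.

Select each of the $d$ points of $p^{-1}(x_\gamma)$ independently with probability
$\theta=(\log K)/K$. Then, for each of the $d$ lifts of $\gamma$ whose limit set
has been missed, add one point of $p^{-1}(x_\gamma)$ from that limit set. The
expected number of points is at most
$d\theta+d(1-\theta)^K\leq d(1+\log K)/K$.
\qed

\begin{proposition} \label{bound}
Let $X\subset\CR(f)$ be a filling invariant continuum. Assume that either

{\rm (a)} $X$ has no periodic point, or

{\rm (b)} $X$ has no fixed point and $f$ acts trivially on $H_1(\Sigma;\Z)$.

\noindent
If $U_1,\dots,U_s$ are distinct invariant domains of rotation number $0$, then
$$
\sum_{i=1}^s(n(U_i)-1)\leq2g-2.
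$$
\end{proposition}

{\bf Proof}. Denote the sum by $r$. We may assume $s\geq1$. Choose a star in each
$U_i$ by Lemma \ref{star}, and let $M$ be the total number of rays. By Lemma
\ref{unbounded} we can apply Lemma \ref{hit} to each ray $\gamma$, and obtain
points $x_\gamma\in X$. Fix a prime $\ell$ larger than the periods of those
$x_\gamma$ which are periodic. Given $K$, let $p:\Sigma'\to\Sigma$ be the covering
of Lemma \ref{cover}, with deck group $G$ of order $d$, and let $f'$ be a lift of
$f$. Each $U_i$ has $d$ lifts, and $f'$ permutes them.

We claim that there is $m\geq1$ such that $(f')^m$ preserves each of these lifts
and $f^m$ fixes none of the points $x_\gamma$. This is clear in case (a). In case
(b), conjugation by $f'$ is an automorphism of the $\ell$-group $G$. It acts
trivially on the abelianization of $G$, which is a quotient of $H_1(\Sigma;\Z)$.
By a theorem of Burnside, such an automorphism has order a power $\ell^a$ of
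$\ell$ (\cite{G}, Chapter 5). So $h=(f')^{\ell^a}$ commutes with $G$. If $U'$ is a
lift of $U_i$ and $hU'=\kappa U'$ with $\kappa\in G$, then
$h^dU'=\kappa^dU'=U'$. Take $m=\ell^ad$. This is a power of $\ell$, while the
period of a periodic $x_\gamma$ lies strictly between $1$ and $\ell$. The claim
follows.

The lifted stars are now stars for $(f')^m$. By Lemma \ref{hit}, the limit sets of
all their rays are met by a set of at most $Md(1+\log K)/K$ points, none of which
is fixed by $(f')^m$. The genus $g'$ of $\Sigma'$ satisfies $2g'-2=d(2g-2)$. Lemma
\ref{count} in $\Sigma'$ gives
$$
dr\leq d(2g-2)+2Md\,\frac{1+\log K}{K}.
$$
Divide by $d$ and let $K\to\infty$.
\qed

\section{Chain recurrent continuum}

{\bf Proof of Theorem \ref{fixed}}. Let $\nu$ be the number of invariant domains
of nonzero rotation number, and $r$ the sum of $n(U)-1$ over the invariant domains
of rotation number $0$. By (\ref{lef}) and Lemma \ref{index}, both are finite and
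$\nu-r=2-2g$. Proposition \ref{bound} gives $r\leq2g-2$. Hence $\nu=0$ and
$r=2g-2$.
\qed

\bigskip
For a general $f$ we use the following standard fact.

\begin{lemma} \label{trace}
For any $A\in SL(2g,\Z)$ there is $j\geq1$ such that ${\rm tr}\,A^j\geq2g$.
\end{lemma}

{\bf Proof}. Let $\lambda_1,\dots,\lambda_{2g}$ be the eigenvalues and let
$\epsilon>0$ be small. By Dirichlet's theorem there is $j\geq1$ such that every
$\lambda_i^j$ has argument in $[-\epsilon,\epsilon]$. Since
$\prod\vert\lambda_i\vert=1$, the inequality of arithmetic and geometric means
gives
$$
{\rm tr}\,A^j\geq\cos\epsilon\sum\vert\lambda_i\vert^j\geq2g\cos\epsilon>2g-1.
$$
As the trace is an integer, it is at least $2g$.
\qed

\bigskip
{\bf Proof of Theorem \ref{main}}. For every $k\geq1$, the continuum $X$ lies in
$\CR(f^k)$ and has no periodic point of $f^k$.

First let $g\geq1$. Let $r$ be the sum of $n(U)-1$ over all the periodic domains
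of rational rotation number. Any finitely many of these domains are invariant,
with rotation number $0$, for a common iterate of $f$. Applying Proposition
\ref{bound} to such iterates, we get $r\leq2g-2$. In particular only finitely many
of them have $n(U)\geq2$.

Choose $k\geq1$ such that $f^k$ preserves these finitely many domains and fixes
their periodic prime ends. If there is a periodic domain of irrational rotation
number, require also that $f^k$ preserves one such domain. By Lemma \ref{trace},
after replacing $k$ by a multiple we have ${\rm tr}\,f_*^k\geq2g$. Let $\nu$ be the
number of $f^k$-invariant domains of irrational rotation number. By (\ref{lef}),
Lemma \ref{index} and (\ref{strip}),
$$
\nu-r=2-{\rm tr}\,f_*^k\leq2-2g.
$$
Since $r\leq2g-2$, it follows that $\nu=0$ and $r=2g-2$. By the choice of $k$, no
periodic domain has irrational rotation number. This proves (2).

Now let $g=0$. Theorem \ref{kpd}, applied to all the positive iterates of $f$,
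shows that there are exactly two periodic domains $U_\pm$, that they are
invariant, and that they have index $1$ for every iterate. By Lemma \ref{index}
their rotation numbers are irrational.

To compare them, modify $f$ away from $X$ so that it preserves a closed disc in
each of $U_\pm$, and remove the interiors of the two discs. In the resulting
annulus, $Y=S^2\setminus(U_+\cup U_-)$ is an invariant continuum with exactly two
complementary components, one for each boundary circle. Fix a lift of $f$ to the
universal covering of the annulus. Let $I$ be the interval of rotation numbers of
the invariant probability measures on $Y$. By Theorem 1 of \cite{M}, both
Carath\'eodory rotation numbers belong to $I$. Since $Y\setminus X$ consists of
wandering domains, $Y$ has no periodic point and all these measures are supported
in $X$. Also $f\vert_X$ is chain transitive, as $X$ is connected. By Theorem 2.7
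of \cite{K2}, which refines a theorem of Franks \cite{F}, every rational number in
the rotation interval of a chain transitive compact invariant subset of $Y$ is
realized by a periodic point in $Y$. Hence $I$ contains no rational number, and is
a single point.
\qed

\section{Minimal continuum}

This section is devoted to Theorem \ref{order}. Let $X$ be a filling minimal
continuum and $g\geq2$. Being connected, $X$ is minimal for every nontrivial
iterate of $f$. Let $U_1,\dots,U_s$ be the periodic domains with
$n_i=n(U_i)\geq2$. By Theorem \ref{main} we have $\sum(n_i-1)=2g-2$, and so
$s\geq1$. Let $k$ be the least common multiple of the periods of their periodic
prime ends, and put $h=f^k$.

The point of the next lemma is that the bound does not depend on the covering.

\begin{lemma} \label{rank}
Let $p:\Sigma'\to\Sigma$ be a characteristic covering, and $h'$ a lift of a
positive iterate of $h$. Then some positive iterate $F$ of $h'$ satisfies
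${\rm rank}(F_*-{\rm id})\leq4$ on $H_1(\Sigma';\Q)$.
\end{lemma}

{\bf Proof}. Choose $F$ so that it commutes with the deck group and preserves each
lift of each $U_i$. The set $X'=p^{-1}(X)$ is connected by Lemma \ref{dual}. A
minimal set of $F$ in $X'$ projects onto $X$. So its images under the deck group
are finitely many minimal sets which cover $X'$. Any two of them are equal or
disjoint, and therefore $X'$ itself is minimal.

Choose stars for $h$ in the domains $U_i$ and lift them. The limit set of every
lifted ray is $X'$, so Lemma \ref{count} applies to $F$ with $E$ any one point of
$X'$. If $d$ is the degree and $g'$ the genus of $\Sigma'$, the number $r$ in that
lemma is $d(2g-2)=2g'-2$. Thus the rank is at most $2(2g'-r)=4$.
\qed

\bigskip
A {\em multitwist} is a product of nonzero powers of the Dehn twists along a
nonempty family of disjoint, essential, mutually nonisotopic simple closed curves.

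\begin{lemma} \label{twist}
No positive iterate of $h$ is isotopic to a multitwist.
\end{lemma}

{\bf Proof}. Suppose that one is, and cut $\Sigma$ along the curves of the
multitwist. For each piece $P$, the group $\pi_1(P)$ is a nonabelian free subgroup
of $\pi_1(\Sigma)$. Let $c\in\pi_1(P)$ be the class of a boundary curve, and
choose $w\in\pi_1(P)$ not commuting with $c$. Then the commutators $[w^j,c]$,
$1\leq j\leq9$, are nontrivial. Choose a characteristic covering $\Sigma'$ in
whose deck group these commutators remain nontrivial, for every $P$. In the deck
group, $1,w,\dots,w^9$ lie in distinct cosets of the subgroup generated by $c$.
Hence each component of the preimage of $P$ has at least $10$ boundary circles.

Let $c_1,\dots,c_u$ be the components of the preimage of the curves, and let $v$
be the number of pieces into which they cut $\Sigma'$. Then $2u\geq10v$. A
suitable power of the multitwist lifts to a multitwist along $c_1,\dots,c_u$.
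Lifting the isotopy, we find a lift $h'$ of a positive iterate of $h$ which is
isotopic to it. For every positive iterate $F$ of $h'$ we then have
$$
(F_*-{\rm id})x=\sum_{i=1}^um_i\,(x\cdot c_i)\,c_i,\qquad m_i\neq0.
$$
This map is the composite of $x\mapsto(x\cdot c_i)_i\in\Q^u$, an invertible
diagonal map of $\Q^u$, and $(y_i)\mapsto\sum y_ic_i$. The first and the last have
rank $u-v+1$, the dimension of the span of the classes $c_i$. By Sylvester's
inequality,
$$
{\rm rank}(F_*-{\rm id})\geq2(u-v+1)-u\geq3v+2\geq5.
$$
This contradicts Lemma \ref{rank}.
\qed

\bigskip
Let us conclude the proof of Theorem \ref{order}. The Thurston normal form of $h$
has no pseudo-Anosov piece. This is proved in \cite{PX}, and can also be seen as
follows. Fixed points of $h^j$ in the same domain are Nielsen equivalent, and by
Theorem \ref{main} and (\ref{strip}) only the domains $U_i$ have nonzero index. So
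the Nielsen number of $h^j$ is at most $s$ for all $j\geq1$, whereas a
pseudo-Anosov piece makes these numbers unbounded (\cite{J}). By the
Nielsen-Thurston classification (\cite{FM}, Chapter 13), some positive iterate of
$h$ is therefore isotopic to a multitwist or to the identity. Lemma \ref{twist}
excludes the former. Thus the mapping class of $f$ has finite order.

By (\ref{lef}) we have $2-{\rm tr}\,h_*=\sum(1-n_i)=2-2g$. A matrix of finite
order and size $2g$ with trace $2g$ is the identity. A mapping class of finite
order acting trivially on homology is trivial (\cite{FM}, Chapter 6). So $f^k$ is
isotopic to the identity.

Conversely let $f^j$ be isotopic to the identity, with $j\geq1$. In the Lefschetz
formula for $f^j$, the domain $U_i$ contributes $0$, $1$ or $1-n_i$, and the other
domains contribute $0$. The total is $2-2g=\sum(1-n_i)$. So each $U_i$ contributes
$1-n_i$, which means that $f^j$ preserves $U_i$ with rotation number $0$. Hence
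$k$ divides $j$, and the order is exactly $k$. Finally, by Wiman's theorem a
mapping class of finite order has order at most $4g+2$ (\cite{FM}, Chapter 7).
\qed

\section{Examples of filling continua}

The first example realizes every solution of the formula of Theorem \ref{main} in
integers $n_i\geq2$. The construction is classical, and the case of two equal
polygons appears in \cite{PX}.

\begin{example} \label{ex1}
Let $g\geq2$, and let $n_1,\dots,n_s\geq2$ satisfy $\sum(n_i-1)=2g-2$. Some
Riemann surface of genus $g$ carries a holomorphic $1$-form with zeros of orders
$n_i-1$ (\cite{MS}). After multiplying it by a constant, we may assume that its
horizontal foliation has no saddle connection. Straightening the leaves, we get an
oriented minimal geodesic lamination $X$, whose complement consists of ideal
polygons $U_i$ with $2n_i$ vertices. The unit tangent field of $X$ extends to a
Lipschitz vector field on the surface. Its flow is minimal on $X$, and so is its
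time $t$ map $f$ for all but countably many $t$. Each $U_i$ is invariant, and its
periodic prime ends are its ideal vertices. Thus $n(U_i)=n_i$.
\end{example}

The second shows that minimality in Theorem \ref{order} cannot be replaced by the
hypothesis of Theorem \ref{main}.

\begin{example} \label{ex2}
On a torus with two holes, take a gradient-like flow which enters through one
boundary circle and leaves through the other, and whose only singularities are two
saddles with no connection between them. Glue in the annulus
$(\R/\Z)\times[-1,1]$ with the vector field $\partial_\theta+y^2\partial_y$,
attaching $\{y=-1\}$ to the exit circle and $\{y=1\}$ to the entrance circle. We
get a flow on the oriented surface $\Sigma$ of genus two, with a nonseparating
closed orbit $C=\{y=0\}$. The saturations of small standard neighbourhoods of the
saddles are disjoint open discs $U_1$ and $U_2$, and every orbit outside them
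tends to $C$ in both directions. Let $h$ be the time $\alpha$ map, where
$\alpha>0$ is irrational.

On $\{-1\leq y<0\}$ the function $\sigma=(-1/y-1)/\alpha$ increases by $1$ under
$h$. Define a homeomorphism $\psi$ of $\Sigma\setminus C$ by
$\psi(\theta,y)=(\theta+\sigma,y)$ on this set and by the identity elsewhere. Let
$T$ be equal to $\psi$ on $\{0\leq\sigma\leq1\}$ and to the identity elsewhere.
Then $T$ is a Dehn twist along a curve parallel to $C$, and $f=T\circ h$ coincides
with $\psi h\psi^{-1}$ on $\Sigma\setminus C$. The set
$X=\Sigma\setminus\psi(U_1\cup U_2)$ is a filling invariant continuum by Lemma
\ref{dual}. Every $f$-orbit in $X$ tends to $C$ in both directions, and $f$ is an
irrational rotation on $C$. So $f\vert_X$ is chain recurrent without periodic
points, while the mapping class of $f$ has infinite order.
\end{example}

\end{document}
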